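\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[H\"older Domains and the Bergman Distance]{H\"older Domains and the Growth of the Bergman Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32F45, 32A25, 32U10}

\begin{abstract}
We determine the slowest possible growth of the Bergman distance on bounded pseudoconvex domains with H\"older boundary in $\C^n$, $n\geq 3$. For every $\beta<1$ we construct such a domain, with boundary of class $C^\beta$, on which the Bergman distance grows only like $\log\log(1/\delta)$ along a curve spiraling toward an annulus in the boundary. Here $\delta$ is the distance to the boundary. A lower bound of the same order holds on every bounded pseudoconvex H\"older domain. In particular, B{\l}ocki's estimate, which is valid on Lipschitz domains, does not extend to any H\"older class.
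\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain, let $\delta(p)$ be the Euclidean distance from $p$ to $b\Omega$, and let $d_\Omega$ be the Bergman distance. The domain is called hyperconvex if it has a negative continuous plurisubharmonic function tending to zero at $b\Omega$. B{\l}ocki and Pflug \cite{BlPf98} and Herbort \cite{Her99} proved that on such a domain $d_\Omega(p_0,p)\to\infty$ as $p\to b\Omega$, for each fixed $p_0\in\Omega$. One would like to know how the rate of divergence depends on the regularity of the boundary.

In \cite{DiOh95}, Diederich and Ohsawa showed that if $b\Omega$ is $C^2$, then
\begin{equation}\label{eq:DO}
 d_\Omega(p_0,p)\geq c\log\log\frac{1}{\delta(p)}
\end{equation}
for $p$ near $b\Omega$. B{\l}ocki \cite{Blo05} improved this by almost a full exponential, to
\begin{equation}\label{eq:Blocki}
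 d_\Omega(p_0,p)\geq c\,\frac{\log(1/\delta(p))}{\log\log(1/\delta(p))}.
\end{equation}
His argument applies whenever the Diederich-Forn{\ae}ss Index is positive, so by a theorem of Harrington \cite{Har08} it covers all pseudoconvex Lipschitz domains. Chen \cite[Corollary 1.8]{Che17} showed that \eqref{eq:Blocki} holds as soon as $\Omega$ has positive hyperconvexity index, that is, as soon as some negative continuous plurisubharmonic function $u$ satisfies $-u\leq C\delta^\alpha$ with $\alpha>0$.

Chen later proved that pseudoconvex H\"older domains are hyperconvex, and raised the problem of estimating their Bergman distance \cite{Che21}. Chen and Zheng \cite{ChZh22} obtained a lower bound of order $\log\log\log(1/\delta)$ for H\"older exponents close to one. Related quantitative results can be found in \cite{Yu24} and \cite{ChXi26}. Very recently, hyperconvexity has been established for all bounded pseudoconvex domains with continuous boundary; see Wang and Yang \cite{WaYa26}, Harz \cite{Harz26}, and \cite{Oka26}. The note \cite{WaYa26} also asserts that \eqref{eq:Blocki} holds on every bounded pseudoconvex H\"older domain.

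The purpose of this paper is to find the optimal rate on H\"older domains when $n\geq3$. It turns out to be \eqref{eq:DO}, and not \eqref{eq:Blocki}, no matter how close the H\"older exponent is to one.

Our construction has a parallel in the analysis of boundary annuli by Abdulsahib and Harrington \cite{AbHa19}. They bound the Diederich-Forn{\ae}ss Index of a smooth Hartogs domain in terms of the rate at which the normal turns across such an annulus, and identify this rate with the period of D'Angelo's one-form around the annulus. For an annulus of fixed width, their upper bound tends to zero as the period grows. The period can be seen in the holomorphic curves near the annulus. For example, the worm domain of \cite{DiFo77} contains a half-strip $s\mapsto(e^{is},-e^{-2s})$, and one circuit along it increases $\log(1/\delta)$ by approximately the period $4\pi$. We will build a domain containing a half-strip of fixed width along which this increment is proportional to $\log(1/\delta)$ itself, while each circuit has bounded Bergman length.

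This gives our main result:
\begin{thm}\label{thm:main}
Let $n\geq 3$ and $0<\beta<1$. There exist a bounded pseudoconvex domain $\Omega\subset\C^n$ with $C^\beta$ boundary, a smooth curve $f:[t_0,\infty)\to\Omega$ with $\delta(f(t))\to0$ as $t\to\infty$, and a constant $C$ such that
\[
 d_\Omega(f(t_0),f(t))\leq C\log\log\frac{1}{\delta(f(t))}\qquad\text{for all }t\geq t_0.
\]
\end{thm}

No slower growth is possible:
\begin{thm}\label{thm:lower}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with $C^\beta$ boundary for some $0<\beta<1$, and let $p_0\in\Omega$. Then there is $c>0$ such that \eqref{eq:DO} holds for all $p$ sufficiently close to $b\Omega$.
\end{thm}

The new part of the paper is Theorem \ref{thm:main}. Theorem \ref{thm:lower} is assembled from known ideas, namely a variant of the local constructions in \cite{WaYa26}, \cite{Harz26}, and \cite{Oka26}, and the Green function estimates in \cite{Blo05}.

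Theorem \ref{thm:main} shows that the assertion about \eqref{eq:Blocki} in \cite{WaYa26} does not hold for $n\geq3$. The hyperconvexity theorem of that note is not affected. In fact, the estimate does hold on small pieces of the domain. Although the Bergman metric can be localized, the rate of growth of the Bergman distance cannot:
\begin{cor}\label{cor:local}
Let $\Omega$ be the domain in Theorem \ref{thm:main} and let $p_0\in\Omega$. Then $\inf\{d_\Omega(p_0,p):\delta(p)=\epsilon\}$ is comparable to $\log\log(1/\epsilon)$ as $\epsilon\to0$. Nevertheless, every point of $b\Omega$ has a neighborhood $U$ such that $\Omega\cap U$ is a domain satisfying \eqref{eq:Blocki} with respect to its own Bergman distance and boundary distance.
\end{cor}

To describe the construction, suppose that $(\omega_1,\omega_2)$ are coordinates transverse to the spiral. Near the spiral, the domain will resemble the set on which a linear form $\alpha_1(s)\omega_1+\alpha_2(s)\omega_2$ takes values in a sector. During one circuit we want both coefficients to grow from a large number $A$ to $A^{1+\eps}$. A holomorphic function which grows so quickly must also rotate quickly, and this destroys the graph property in the corresponding coordinate direction. We therefore change the two coefficients on opposite sides of the annulus, so that the boundary is always a graph in at least one direction. The sector has subharmonic defining functions that are homogeneous of degree $1$ and of degree $\beta$. Adding the two gives uniform H\"older bounds, and allows us to change their relative weight between circuits. Finally, a second linear form, whose determinant with the first has no zeros, keeps the Bergman metric bounded along the spiral.

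\begin{rem}
The construction needs two complex directions transverse to the annulus. We do not determine the optimal rate for $n=2$, where Theorem \ref{thm:lower} may admit an improvement.
\end{rem}

\section{Preliminaries}

\subsection{Notation and Definitions}

We write $x^+=\max\{x,0\}$. For $v,w\in\C^2$, $v\cdot w=v_1w_1+v_2w_2$ is the bilinear product, and $e_1,e_2$ is the standard basis.

\begin{defn}
A bounded open set $\Omega\subset\C^n$ has $C^\beta$ boundary, $0<\beta<1$, if near each boundary point, after a translation and a unitary change of coordinates, it has the form $\{\re z_n>\phi(z_1,\dots,z_{n-1},\im z_n)\}$ with $\phi$ H\"older continuous of exponent $\beta$.
\end{defn}

We will verify this condition as follows. Suppose that $\Psi$ is $\beta$-H\"older near a point $p$ with $\Psi(p)=0$, and that for some unit vector $v$ and some $c>0$,
\begin{equation}\label{eq:graph}
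 \Psi(q+hv)\leq\Psi(q)-ch\qquad\text{for $q$ near $p$ and small $h\geq0$.}
\end{equation}
Then $\Psi$ has exactly one zero near $p$ on each nearby line parallel to $v$. The heights of the zeros on two such lines at distance $d$ differ by $O(d^\beta)$. Hence $\{\Psi<0\}$ has $C^\beta$ boundary near $p$.

For a bounded domain $D\subset\C^n$, $p\in D$, and $X\in\C^n$, set
\[
 K_D(p)=\sup|F(p)|^2,\qquad M_D(p;X)=\sup_{F(p)=0}|dF_p(X)|^2,
\]
where $F$ ranges over the holomorphic functions with $\|F\|_{L^2(D)}\leq1$. Both quantities decrease when $D$ increases. The Bergman metric is $B_D(p;X)=(M_D(p;X)/K_D(p))^{1/2}$, and $d_D$ is the associated distance. The metric $B_D$ is biholomorphically invariant and dominates a constant multiple of the Euclidean metric.

The pluricomplex Green function $g_D(\cdot,p)$ is the supremum of the negative plurisubharmonic functions $u$ on $D$ such that $u(q)\leq\log|q-p|+O(1)$ near $p$. The Azukawa indicatrix is
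\[
 I_D(p)=\Big\{X\in\C^n:\limsup_{\lambda\to0}\big(g_D(p+\lambda X,p)-\log|\lambda|\big)<0\Big\}.
\]

\subsection{Bergman Kernel and Green Function}

B{\l}ocki and Zwonek \cite{BlZw15} proved that
\begin{equation}\label{eq:BZ}
 K_D(p)\geq 1/\vol I_D(p)
\end{equation}
on every bounded pseudoconvex domain $D$. We will use this on slices.

\begin{lem}\label{lem:slice}
Let $\Omega\subset\C\times\C^2$ be a bounded pseudoconvex domain, let $(z^0,w^0)\in\Omega$, and let $T$ be an invertible $2\times2$ matrix. Suppose that $u$ is a negative plurisubharmonic function on $\{w:(z^0,w)\in\Omega\}$ and that $u(w)-\log|T(w-w^0)|$ has a finite limit, not less than $-9$, as $w\to w^0$. Then $K_\Omega(z^0,w^0)\geq c|\det T|^2$, where $c>0$ depends only on the diameter of $\Omega$.
\end{lem}
\begin{proof}
Let $S$ be the component of the slice containing $w^0$. Since $g_S(\cdot,w^0)\geq u$, we have $I_S(w^0)\subset\{X:|TX|<e^9\}$. By \eqref{eq:BZ}, $K_S(w^0)$ is at least an absolute constant times $|\det T|^2$. By the Ohsawa-Takegoshi theorem \cite{OhTa87}, every $L^2$ holomorphic function on $S$ extends holomorphically to $\Omega$, with its norm increased at most by a factor depending on the diameter. The lemma follows.
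\end{proof}

The next two results are needed only for Theorem \ref{thm:lower}. The first is contained in Theorems 1.1 and 5.2 of \cite{Blo05}.

\begin{thm}[B{\l}ocki]\label{thm:Blocki}
Let $D\subset\C^n$ be a bounded pseudoconvex domain with boundary distance $\delta_D$, and let $E_p=\{g_D(\cdot,p)\leq-1\}$.
\begin{enumerate}
\item If $E_p\cap E_q=\emptyset$, then $d_D(p,q)\geq c_n$, where $c_n>0$ depends only on $n$.
\item Suppose that $D$ has a continuous plurisubharmonic function $u$ with $C^{-1}\delta_D^{a}\leq-u\leq C\delta_D^{b}$ for some $a,b,C>0$. Then there is $N>1$ such that $E_p\subset\{\delta_D(p)^N\leq\delta_D\leq\delta_D(p)^{1/N}\}$ whenever $\delta_D(p)$ is sufficiently small.
\end{enumerate}
\end{thm}

\begin{thm}[Diederich, Forn{\ae}ss, and Herbort \cite{DFH84}]\label{thm:localization}
Let $\Omega$ be a bounded pseudoconvex domain and let $U'\Subset U$ be balls centered at a boundary point. There is $c>0$ such that $B_\Omega(p;X)\geq cB_D(p;X)$ for all $p\in\Omega\cap U'$ and all $X$, where $D$ is the component of $\Omega\cap U$ containing $p$.
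\end{thm}

\section{Proof of the Main Results}

\subsection{Construction of the domain}

We first work in $\C^3$, with coordinates $(z,w)\in\C\times\C^2$. We write $z=e^{is}$ and $s=x+iy$. It suffices to treat $0.99\leq\beta<1$. Set
\[
 \eps=\frac{1-\beta}{12},\qquad a=\frac{\log(1+\eps)}{2\pi},\qquad y_0=\frac{\sqrt\eps}{30}<10^{-3}.
\]
Our domain will be a subset of the Hartogs domain $\{\rho<0\}$, where
\[
 \rho=|w|^2-1+\tfrac14|1-w\cdot w|+(|y|-y_0)^+ .
\]
Since $|w|^2+\frac14\re(e^{i\vartheta}(1-w\cdot w))$ is convex for every real $\vartheta$, the function $\rho$ is convex in $(y,w)$. It is negative at $y=0$, $w=0$. As $y=-\log|z|$, the set $\{\rho<0\}$ is a pseudoconvex Lipschitz domain, relatively compact in $\{z\neq0\}$ and contained in $\{|w|<1\}$. Its boundary contains the annulus $\{|y|\leq y_0\}\times\{w^*\}$, where $w^*=2^{-1/2}(1,1)$.

Let $j_0$ be a large integer and $x_0=2\pi j_0-4$. For $j\geq j_0$, define
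\[
 L_j=(1+\eps)^j=e^{2\pi aj},\qquad A_j=e^{L_j},\qquad \tau_j=A_j^{-1+9\eps},
\]
so that $A_{j+1}=A_j^{1+\eps}$. Define the rectangles
\[
 R_j=\{|x-2\pi j|\leq4,\ |y|\leq2y_0\},\qquad R_j'=\{|x-2\pi j|\leq5,\ |y|\leq3y_0\}.
\]
In this subsection, implied constants depend only on $\beta$, and $o(1)$ denotes a quantity tending to zero as $j\to\infty$, uniformly in the other variables and in $j_0\leq j$. Each lemma is asserted for all $j\geq j_0$ once $j_0$ is sufficiently large.

The spiral will be $s\mapsto(e^{is},\gamma(s))$, where $\gamma(s)=(1-\eta(s))\nu(s)$ and
\[
 \nu(s)=\Big(\cos\Big(\frac\pi4+\frac1s\Big),\sin\Big(\frac\pi4+\frac1s\Big)\Big),\qquad
 \eta(s)=\frac{1}{10s^4}\Big(1-\frac{2x_0}{s}\Big).
\]
Note that $\nu\cdot\nu=1$, and that $\nu=w^*+o(1)$ on $R_j'$. As coordinates transverse to the spiral, we use
\[
 \omega_k=\nu_k(s)(\gamma_k(s)-w_k)\quad(k=1,2),
\]
and we set $\ell=\omega_1+\omega_2=1-\eta(s)-w\cdot\nu(s)$.

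To pass from $A_j$ to $A_{j+1}$ holomorphically, we use the entire function
\[
 \sigma_j(s)=\sqrt{100L_j/\pi}\int_{-\infty}^0e^{-100L_j(s+t)^2}\,dt .
\]
It satisfies $\sigma_j(s)+\sigma_j(-s)=1$. If $x\leq0$ and $|y|\leq3y_0$, then $(x+t)^2\geq x^2+t^2$ in the integral and $100y^2\leq\eps$, so $|\sigma_j(s)|\leq A_j^{\eps-100x^2}$. Put $c_1=-\pi/2$, $c_2=\pi/2$, and
\[
 \alpha_{j,k}(s)=A_j+(A_{j+1}-A_j)\,\sigma_j(s-2\pi j-c_k)\qquad(k=1,2).
\]
On $R_j'$ we then have $\alpha_{j,k}=O(A_j^{1+2\eps})$ and
\begin{equation}\label{eq:switch}
\begin{aligned}
 |\alpha_{j,k}-A_j|&\leq A_j^{-22}&&\text{if }x-2\pi j\leq c_k-\tfrac12,\\
 |\alpha_{j,k}-A_{j+1}|&\leq A_j^{-22}&&\text{if }x-2\pi j\geq c_k+\tfrac12.
\end{aligned}
\end{equation}
Let $J(s)=\exp((2-4\eps)e^{as})$. On $R_j'$ we have $(1+\eps)^{-1}L_j\leq e^{ax}\leq(1+\eps)L_j$ and $\cos(ay)\geq1-\eps^2$, so
\begin{equation}\label{eq:J}
 A_j^{2-6\eps}\leq|J(s)|\leq A_j^{2-2\eps}.
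\end{equation}
The rescaled coordinates for the $j$th circuit are $W_j=(\zeta_j,\xi_j)$, where
\[
 \zeta_j=\alpha_{j,1}\omega_1+\alpha_{j,2}\omega_2,\qquad
 \xi_j=\frac{J(s)}{A_jA_{j+1}}\big((\alpha_{j,1}-A_{j+1})\omega_1+A_j\omega_2\big).
\]
They are holomorphic in $(s,w)$ and affine in $w$.

\begin{lem}\label{lem:coordinates}
Let $T_j(s)$ be the matrix of the linear map $\omega\mapsto W_j$.
\begin{enumerate}
\item For $s\in R_j'$, the first row of $T_j(s)$ is $O(A_j^{1+2\eps})$ and the second row is $O(A_j^{1-\eps})$. The matrix is invertible, and $\|T_j(s)^{-1}\|=O(A_j^{-1+8\eps})=o(\tau_j)$.
\item If $s\in R_j\cap R_{j+1}$, $|w|\leq2$, and $\zeta=A_{j+1}\ell$, then
\[
 \zeta_j=\zeta+o(1),\qquad\zeta_{j+1}=\zeta+o(1),\qquad|\xi_{j+1}-\xi_j|\leq A_j^{-4\eps}|\zeta|+o(1).
\]
\end{enumerate}
\end{lem}
\begin{proof}
The bounds on the rows follow from \eqref{eq:J} and $\alpha_{j,k}=O(A_j^{1+2\eps})$. Expanding the determinant gives
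\[
 \det T_j=J\Big(1-\frac{(\alpha_{j,1}-A_{j+1})(\alpha_{j,2}-A_j)}{A_jA_{j+1}}\Big).
\]
By \eqref{eq:switch}, the first factor in the numerator has modulus at most $A_j^{-22}$ when $x\geq2\pi j$, and the second does when $x\leq2\pi j$. Thus $\det T_j=(1+o(1))J$, and \eqref{eq:J} gives the bound on the inverse.

On $R_j\cap R_{j+1}$, the distance from $x$ to each of $2\pi j$ and $2\pi(j+1)$ is at least $2\pi-4>\frac\pi2+\frac12$. By \eqref{eq:switch}, all four of the numbers $\alpha_{j,k}$ and $\alpha_{j+1,k}$ are within $A_j^{-22}$ of $A_{j+1}$. This gives the statements about $\zeta_j$ and $\zeta_{j+1}$. Using $\omega_1=\ell-\omega_2$, it also gives
\[
 \xi_j=\frac{J\omega_2}{A_{j+1}}+o(1),\qquad
 \xi_{j+1}=\frac{J\omega_2}{A_{j+1}}+J\Big(\frac1{A_{j+2}}-\frac1{A_{j+1}}\Big)\ell+o(1).
\]
Since $|J|A_{j+1}^{-2}\leq A_j^{-4\eps}$, the proof is complete.
\end{proof}

We can now write down the defining function for the $j$th circuit. Let
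\[
 \mu_j(s)=\tfrac1{10}\big(1+|e^{-(s-2\pi j)^2}|\big),
\]
so that $\frac1{10}\leq\mu_j\leq\frac14$ on $R_j'$, and set
\begin{align}
 G_j&=\mu_j|\zeta_j|^\beta-|\zeta_j|^{\beta-1}\re\zeta_j+\tfrac1{10}\log(1+|W_j|)+\mu_j-1,\label{eq:G}\\
 \Phi_j&=\mu_j|\ell|-\re\ell+\tau_jG_j.\label{eq:Phi}
\end{align}
Here $|\zeta|^{\beta-1}\re\zeta$ is taken to be zero at $\zeta=0$.

\begin{lem}\label{lem:Phi}
The functions $\Phi_j$ have the following properties.
\begin{enumerate}
\item Both $\Phi_j$ and $\Phi_j-\frac{\tau_j}{10}\log(1+|W_j|)$ are continuous and plurisubharmonic on a neighborhood of $R_j\times\C^2$.
\item On $R_j\times\{|w|\leq2\}$, the $C^\beta$ norm of $\tau_jG_j$ is $O(A_j^{-\eps})$, and that of $\Phi_j$ is $O(1)$.
\item If $k\in\{1,2\}$, $s\in R_j$, and $|x-2\pi j-c_k|\geq\frac12$, then
\[
 \Phi_j(s,w-he_k)\leq\Phi_j(s,w)-h/2\qquad\text{for all }w\in\C^2,\ h\geq0.
\]
\end{enumerate}
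\end{lem}
\begin{proof}
(1) Write $\zeta=|\zeta|e^{i\vartheta}$. Away from the origin, the Laplacian of
\[
 \tfrac1{10}|\zeta|^\beta-|\zeta|^{\beta-1}\re\zeta=|\zeta|^\beta(\tfrac1{10}-\cos\vartheta)
\]
equals $|\zeta|^{\beta-2}(\frac1{10}\beta^2+(1-\beta^2)\cos\vartheta)$, which is positive because $\beta\geq0.99$. This function is continuous, so it is subharmonic on $\C$. With $E=e^{-(s-2\pi j)^2}$, the remaining nonconstant terms of $\Phi_j$ are positive multiples of $|\ell|$, $|E\ell|$, $-\re\ell$, $|E||\zeta_j|^\beta$, $|E|$, and $\log(1+|W_j|)$. Each of these is plurisubharmonic.

(2) By Lemma \ref{lem:coordinates} and the Cauchy estimates, $W_j$ and its first derivatives are $O(A_j^{1+2\eps})$ on the convex set $R_j\times\{|w|\leq2\}$. The functions $|\zeta|^\beta$, $|\zeta|^{\beta-1}\re\zeta$, and $\log(1+|W|)$ vanish at the origin and have finite global $\beta$-H\"older seminorms. Moreover, $\mu_j$ and $\ell$ are uniformly bounded and uniformly Lipschitz. Hence $G_j$ has $C^\beta$ norm $O(A_j^{\beta+2\eps})$. Since $\tau_jA_j^{\beta+2\eps}=A_j^{-\eps}$, both claims follow.

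(3) Replacing $w$ by $w-he_k$ adds $h\nu_k$ to $\omega_k$ and to $\ell$, and $\nu_k=2^{-1/2}+o(1)$. Thus $\mu_j|\ell|-\re\ell$ decreases by at least $h(\re\nu_k-\frac14|\nu_k|)\geq h/2$. It remains to show that $G_j$ does not increase with $h$. Let $V=d\zeta_j/dh=\alpha_{j,k}\nu_k$. By \eqref{eq:switch}, $|V|\geq A_j/2$ and $\re V=(1+o(1))|V|$. By Lemma \ref{lem:coordinates}, $d\xi_j/dh=O(A_j^{1-\eps})$, so $|dW_j/dh|\leq2|V|$. Where $\zeta_j\neq0$, we have $(1+|W_j|)^{-1}\leq|\zeta_j|^{\beta-1}$, and differentiating \eqref{eq:G} term by term gives
\[
 \frac{dG_j}{dh}\leq|\zeta_j|^{\beta-1}\Big(\tfrac14|V|-\re V+(1-\beta)|V|+\tfrac15|V|\Big)<0 .
\]
This suffices, because $G_j$ is continuous and $\zeta_j$ vanishes for at most one value of $h$.
\end{proof}

The next lemma shows that the condition $\Phi_j<0$ affects $\{\rho<0\}$ only in a thin tube around the spiral. From now on, $r$ denotes $x^{-2}$. On $R_j$ we have $|1/s-1/x|\leq2y_0r$, and therefore
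\begin{equation}\label{eq:nu}
 |\nu(s)-\nu(x)|\leq\frac r{100},\qquad 0\leq|\nu(s)|^2-1=2\sinh^2\Big(\im\frac1s\Big)\leq\frac{r^2}{10^4}.
\end{equation}

\begin{lem}\label{lem:tube}
On $R_j\times\{|w|\leq2\}$ we have $2\Phi_j\leq\rho+r^2$. Furthermore, $2\Phi_j<\rho$ at any point of this set where $|w-\nu(x)|\geq r$, or $|y|\geq\frac32y_0$, or $x\leq x_0+1$.
\end{lem}
\begin{proof}
Write $\nu=\nu(s)$ and $\ell_0=\ell+\eta=1-w\cdot\nu$. We have the identities
\[
 1-w\cdot w=2\ell_0-(w-\nu)\cdot(w-\nu),\qquad |w|^2-1+2\re\ell_0=|w-\bar\nu|^2+1-|\nu|^2 .
\]
Since $2\Phi_j\leq\frac12|\ell_0|-2\re\ell_0+\frac12|\eta|+2\re\eta+2\tau_jG_j$, it follows that
\[
 \rho-2\Phi_j\geq|w-\bar\nu|^2-\tfrac14|w-\nu|^2+1-|\nu|^2+(|y|-y_0)^+-2\re\eta-\tfrac12|\eta|-2\tau_jG_j .
\]
Put $d=|w-\nu(x)|$ and $r'=r/100$. As $\nu(x)$ is real, \eqref{eq:nu} gives
\[
 |w-\bar\nu|^2-\tfrac14|w-\nu|^2+1-|\nu|^2\geq d^2-2dr'-\tfrac14(d+r')^2-r'^2\geq\tfrac12d^2-8r'^2 .
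\]
Also $\tau_jG_j=O(A_j^{-\eps})=o(r^2)$, since $A_j$ grows doubly exponentially in $j$. Hence
\[
 \rho-2\Phi_j\geq\tfrac12d^2+(|y|-y_0)^+-2\re\eta-\tfrac12|\eta|-\tfrac1{100}r^2 .
\]
For $x\geq x_0$ we have $|s-2x_0|\leq|s|$, so $|\eta|\leq r^2/10$ and the last three terms add up to at least $-0.26r^2$. This proves the first assertion, as well as the cases $d\geq r$ and $|y|\geq\frac32y_0$. If $x\leq x_0+1$, then $j=j_0$ and $\eta=-(1+o(1))r^2/10$, so the last three terms add up to $(0.14+o(1))r^2>0$.
\end{proof}

The weights $\tau_j$ and $\tau_{j+1}$ are not comparable, so we compare the sublevel sets of consecutive defining functions rather than their values. Near either end of $R_j$, the condition $\Phi_j<0$ is implied by the condition for the neighboring circuit.

\begin{lem}\label{lem:exchange}
Let $s\in R_j\cap R_{j+1}$, $|w|\leq2$, and $\{m,m'\}=\{j,j+1\}$. If $|x-2\pi m|\geq3.3$ and $\Phi_{m'}(s,w)<0$, then $\Phi_m(s,w)<0$.
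\end{lem}
\begin{proof}
We have $|x-2\pi m'|\leq2\pi-3.3<3$, so
\[
 \mu_{m'}-\mu_m\geq c_0:=\tfrac1{10}(e^{-9}-e^{-10})>0 .
\]
Let $\zeta=A_{j+1}\ell$. For $k\in\{j,j+1\}$, put $\lambda_k=(\tau_kA_{j+1})^{-1}$, and note that $0<\lambda_k\leq A_j^{-9\eps}$. By Lemma \ref{lem:coordinates}(2) and the uniform continuity of $|\zeta|^\beta$ and $|\zeta|^{\beta-1}\re\zeta$,
\begin{equation}\label{eq:factor}
 \frac{\Phi_k}{\tau_k}=\big(|\zeta|^{\beta-1}+\lambda_k\big)\big(\mu_k|\zeta|-\re\zeta\big)+\tfrac1{10}\log(1+|W_k|)+\mu_k-1+o(1).
\end{equation}

Suppose first that $|\zeta|\leq L_j^2$. Then $\lambda_k|\zeta|=o(1)$, and $W_m=W_{m'}+o(1)$ by Lemma \ref{lem:coordinates}(2). Thus \eqref{eq:factor} gives
\[
 \frac{\Phi_m}{\tau_m}\leq\frac{\Phi_{m'}}{\tau_{m'}}-c_0+o(1)<0 .
\]

Now suppose that $|\zeta|>L_j^2$. Since $\Phi_{m'}<0$, the product in \eqref{eq:factor} is at most $1$ for $k=m'$. Hence $\mu_{m'}|\zeta|-\re\zeta\leq|\zeta|^{1-\beta}\leq c_0|\zeta|/2$, and so $\mu_m|\zeta|-\re\zeta\leq-c_0|\zeta|/2$. Lemma \ref{lem:coordinates}(1) gives $\frac1{10}\log(1+|W_m|)\leq L_j$. Therefore
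\[
 \frac{\Phi_m}{\tau_m}\leq-\frac{c_0}2L_j^{2\beta}+L_j<0 .\qedhere
\]
\end{proof}

We now assemble the pieces. For $s\in\C$ and $|w|\leq2$, let
\[
 \Psi_j(s,w)=\begin{cases}\max\big\{\rho,\ 2\Phi_j-(|x-2\pi j|-3.5)^+\big\}&\text{if }s\in R_j,\\ \rho&\text{otherwise,}\end{cases}
\]
and let
\[
 \Psi(z,w)=\sup\{\Psi_j(s,w):j\geq j_0,\ e^{is}=z\}.
\]
By Lemma \ref{lem:tube}, $0\leq\Psi_j-\rho\to0$ uniformly as $j\to\infty$, so the supremum is attained.

\begin{lem}\label{lem:domain}
The set $\{\Psi<0\}\subset\C^3$ is bounded, open, and pseudoconvex, and it has $C^\beta$ boundary.
\end{lem}
\begin{proof}
By Lemma \ref{lem:tube}, $\Psi_j=\rho$ for $s$ near $bR_j$. By Lemma \ref{lem:Phi}(2), the functions $\Psi_j-\rho$ are therefore uniformly $\beta$-H\"older on $\C\times\{|w|\leq2\}$. Hence $\Psi$ is locally $\beta$-H\"older, and $\{\Psi<0\}$ is an open subset of $\{\rho<0\}$.

For pseudoconvexity, let $\widetilde D=\{(s,w):\Psi_j(s,w)<0\text{ for all }j\geq j_0\}$. For $3.3\leq c\leq4$, let $\widetilde D_c$ be the set of $(s,w)$ such that $\rho<0$, and $\Phi_j<0$ for every $j\geq j_0$ with $s\in R_j$ and $|x-2\pi j|\leq c$. Clearly $\widetilde D_4\subset\widetilde D\subset\widetilde D_{3.3}$. We claim that $\widetilde D_{3.3}\subset\widetilde D_4$. Indeed, let $(s,w)\in\widetilde D_{3.3}$, with $s\in R_m$ and $|x-2\pi m|>3.3$. If $s$ is at the left end of $R_{j_0}$, then $x\leq x_0+1$, and $\Phi_m<0$ by Lemma \ref{lem:tube}. Otherwise $s$ lies in a neighboring rectangle $R_{m'}$ with $|x-2\pi m'|<3$, and $\Phi_m<0$ by Lemma \ref{lem:exchange}. Thus
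\[
 \widetilde D=\widetilde D_c\qquad\text{for all }3.3\leq c\leq4 .
\]
Given $s$ with $|y|<2y_0$, choose $c\in(3.3,4)$ different from all of the numbers $|x-2\pi j|$. Over a small disk about $s$, the set $\widetilde D=\widetilde D_c$ is then defined by the negativity of at most three continuous plurisubharmonic functions. Over $\{|y|>\frac32y_0\}$, it coincides with $\{\rho<0\}$. So $\widetilde D$ is locally pseudoconvex, hence pseudoconvex. The preimage of $\{\Psi<0\}$ under $(s,w)\mapsto(e^{is},w)$ is open, and it is the intersection of the translates of $\widetilde D$ by $2\pi\Z\times\{0\}$. It is therefore pseudoconvex. Since $\{\Psi<0\}$ is relatively compact in $\{z\neq0\}$, it is locally pseudoconvex as well, and hence pseudoconvex.

For the boundary regularity, observe that the one-sided derivative of $\rho$ in the direction $-e_k$ is at most $-2\re w_k+\frac12|w_k|$. This is less than $-1$ on a fixed ball $U$ centered at $w^*$. Together with Lemma \ref{lem:Phi}(3), this shows that
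\[
 \Psi(z,w-he_k)\leq\Psi(z,w)-h
\]
whenever $h\geq0$, the points $w$ and $w-he_k$ lie in $U$, and $\dist(\arg z,c_k+2\pi\Z)>\frac12$. Every $z\neq0$ satisfies the last condition for at least one $k$. Hence \eqref{eq:graph} holds near every boundary point with $w\in U$. For large $j_0$, Lemma \ref{lem:tube} shows that $\Psi=\rho$ when $w$ is outside a compact subset of $U$, so the rest of the boundary is Lipschitz.
\end{proof}

\subsection{Upper bound for the Bergman distance}

We now fix $j_0$. For large real $t$, choose $j=j(t)$ with $|t-2\pi j|\leq\pi$, and define
\[
 f(t)=(e^{it},\gamma(t)),\qquad Q_t=\big\{(e^{is},w):|s-t|<y_0,\ |W_j(s,w)|<\tfrac1{10}\big\}.
\]
By Lemma \ref{lem:coordinates}(1), the map $F_t(e^{is},w)=(s-t,W_j(s,w))$ is a biholomorphism from $Q_t$ onto
\[
 P=\{\lambda\in\C:|\lambda|<y_0\}\times\{W\in\C^2:|W|<\tfrac1{10}\},
\]
which does not depend on $t$. It sends $f(t')$ to $(t'-t,0)$ for $|t'-t|<y_0$. In this subsection, $o(1)$ refers to the limit $t\to\infty$.

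\begin{lem}\label{lem:box}
If $t$ is sufficiently large, then $Q_t\subset\{\Psi<0\}$, and there is a point outside $\{\Psi<0\}$ within distance $\tau_j$ of $f(t)$.
\end{lem}
\begin{proof}
Let $(e^{is},w)\in Q_t$ with $|s-t|<y_0$. By Lemma \ref{lem:coordinates}(1), $\omega$, $\ell$, and $w-\gamma(s)$ are all $o(\tau_j)$, and in particular $o(r^2)$. Since $\eta=(1+o(1))r^2/10$ and $|y|<y_0$, \eqref{eq:nu} gives
\[
 \rho=|1-\eta|^2|\nu|^2-1+\tfrac14|2\eta-\eta^2|+o(r^2)\leq\big(-\tfrac15+\tfrac1{20}+10^{-4}+o(1)\big)r^2<0 .
\]
It remains to check that $\Phi_m(s',w)<0$ whenever $s'\in s+2\pi\Z$ and $s'\in R_m$.

Suppose that $s'=s$, so that $|m-j|\leq1$. Then $|W_m|\leq\frac1{10}+o(1)$ and $\ell=o(\tau_m)$. For $m=j$ we have just seen this. For $m=j\pm1$, it follows from Lemma \ref{lem:coordinates}(2) and the identity $|\ell|/\tau_m=\lambda_m|\zeta|$, in the notation of the proof of Lemma \ref{lem:exchange}. Thus $|\zeta_m|^\beta\leq\frac18$, and
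\[
 \Phi_m/\tau_m\leq\tfrac54\cdot\tfrac18+\tfrac1{100}+\tfrac14-1+o(1)<0 .
\]

Suppose that $s'\neq s$, and let $x'=\re s'$. Since $x,x'\geq x_0$ and $|x-x'|\geq2\pi$, the definition of $\nu$ gives $|\nu(x)-\nu(x')|\geq4\min\{x,x'\}^{-2}$. By \eqref{eq:nu}, $|w-\nu(x)|\leq r/100+O(r^2)<x^{-2}$. Hence $|w-\nu(x')|\geq(x')^{-2}$, and Lemma \ref{lem:tube} gives $2\Phi_m(s',w)<\rho<0$. This proves that $Q_t\subset\{\Psi<0\}$.

Finally, consider the point with $s=t$ and $W_j=(-1,0)$. By Lemma \ref{lem:coordinates}(1), its distance from $f(t)$ is $o(\tau_j)$, and $\ell=o(\tau_j)$ there. Since $G_j\geq2\mu_j\geq\frac15$ at this point, we have $\Psi\geq2\Phi_j>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=3$. Choose $t_0$ large, so that Lemma \ref{lem:box} holds for $t\geq t_0$, and let $\Omega$ be the component of $\{\Psi<0\}$ containing $f([t_0,\infty))$. By Lemma \ref{lem:domain}, $\Omega$ is a bounded pseudoconvex domain with $C^\beta$ boundary. By Lemma \ref{lem:box}, $Q_t\subset\Omega$ and $\delta(f(t))\leq\tau_j\leq e^{-L_j/2}$. Therefore
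\begin{equation}\label{eq:depth}
 \log\log\frac1{\delta(f(t))}\geq a(t-\pi)-\log2\geq\frac{at}2\qquad(t\geq t_0).
\end{equation}

Fix $t\geq t_0$, and write $W_j(t,w)=T(w-\gamma(t))$, where $T$ is an invertible matrix. Since $|t-2\pi j|\leq\pi$, we have $2\Phi_j(t,w)\leq\Psi(e^{it},w)<0$ on the entire slice $\{w:(e^{it},w)\in\Omega\}$. Hence
\[
 u(w)=\frac{10}{\tau_j}\Phi_j(t,w)-\log(1+|W_j(t,w)|)+\log|W_j(t,w)|
\]
is negative on this slice. It is plurisubharmonic by Lemma \ref{lem:Phi}(1). As $w\to\gamma(t)$,
\[
 u(w)-\log|T(w-\gamma(t))|\to10(\mu_j(t)-1)\geq-9 .
\]
Lemma \ref{lem:slice} now gives $K_\Omega(f(t))\geq c|\det T|^2$, with $c$ independent of $t$.

On the other hand, the Jacobian determinant of $F_t$ at $f(t)$ has modulus $|\det T|$, so $K_{Q_t}(f(t))=|\det T|^2K_P(0)$. Thus $K_{Q_t}(f(t))\leq C_1K_\Omega(f(t))$, with $C_1$ independent of $t$. Using $M_\Omega\leq M_{Q_t}$ and the invariance of the Bergman metric, we obtain
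\[
 B_\Omega(f(t);f'(t))^2\leq C_1\frac{M_{Q_t}(f(t);f'(t))}{K_{Q_t}(f(t))}=C_1B_P\big(0;(1,0,0)\big)^2 .
\]
The right-hand side is a constant, so $d_\Omega(f(t_0),f(t))\leq C_2t$. In view of \eqref{eq:depth}, this proves the theorem for $n=3$.

For $n>3$, take the product of $\Omega$ with the unit ball in $\C^{n-3}$, and the curve $(f(t),0)$. The Bergman metric of a product is the product metric, so the estimate persists. The boundary is again $C^\beta$. Indeed, at a point where both factors are at their boundaries, the maximum of the two local defining functions satisfies \eqref{eq:graph} in the direction of the sum of the two corresponding vectors.
\end{proof}

\subsection{Lower bound for the Bergman distance}

We need a local exhaustion function that is bounded on both sides by powers of the boundary distance. The next lemma is a variant of the local results of \cite{WaYa26}, \cite{Harz26}, and \cite{Oka26}. We prove it in the form that we need, by replacing the disks in Oka's Lemma with confocal ellipses.

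\begin{lem}\label{lem:barrier}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with $C^\beta$ boundary, and let $q\in b\Omega$. There exist balls $U'\Subset U$ centered at $q$, a component $D$ of $\Omega\cap U$ containing $\Omega\cap U'$, and a continuous plurisubharmonic function $u$ on $D$ such that
\[
 C^{-1}\delta_D^{1/\beta}\leq-u\leq C\delta_D^{\beta/2}.
\]
\end{lem}
\begin{proof}
We may assume that $q=0$ and that, in $\{|z|<4R\}$, the domain is given by $h>0$, where $h(z)=\re z_n-\phi(z_1,\dots,z_{n-1},\im z_n)$ is $\beta$-H\"older. Then
\begin{equation}\label{eq:height}
 \delta\leq h\leq C\delta^\beta\qquad\text{on }\Omega\cap\{|z|<2R\}.
\end{equation}
Let $U=\{|z|<R\}$ and $v=(0,\dots,0,R)$. For $z\in\Omega\cap U$, let $\lambda(z)$ be the largest number $\lambda\leq1$ such that
\[
 z-\sinh^2(\sigma)v\in\Omega\qquad\text{for all $\sigma\in\C$ with }|\re\sigma|<\lambda .
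\]
The function $\sinh^2\sigma$ is even and periodic in $\im\sigma$, and its modulus is less than $3$ when $|\re\sigma|\leq1$. In particular, all of these points lie in $\{|z|<4R\}$.

For imaginary $\sigma$, they fill the segment $z+[0,1]v$. On this segment $h\geq h(z)$, so $\delta\geq c\,\delta(z)^{1/\beta}$ there by \eqref{eq:height}. Hence $\lambda(z)\geq c\,\delta(z)^{1/\beta}$. Taking $\sigma$ real with $R\sinh^2\sigma=h(z)$ shows that $\lambda(z)\leq(h(z)/R)^{1/2}\leq C\delta(z)^{\beta/2}$.

The function $\lambda$ is lower semicontinuous by compactness. If $\lambda(z)<1$, then $h(z-\sinh^2(\sigma)v)\leq0$ for some $\sigma$ with $|\re\sigma|=\lambda(z)$. Since $\sinh^2$ is an open map, an arbitrarily small change of $\sigma$ makes this inequality strict, and it then persists for nearby $z$. Thus $\lambda$ is continuous.

To see that $-\lambda$ is plurisubharmonic, let $F$ be a closed analytic disk in $\Omega\cap U$, and let $H$ be a polynomial with $0<\re H<\lambda\circ F$ on the unit circle. Consider the disks
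\[
 F-\sinh^2(\kappa H+i\vartheta)v,\qquad0\leq\kappa\leq1,\quad\vartheta\in\R .
\]
Their boundaries lie in a compact subset of $\Omega$, and the disks with $\kappa=0$ lie in $\Omega$. By the continuity principle, all of them lie in $\Omega$. Evaluating at the center gives $\lambda(F(0))\geq\re H(0)$. Letting $\re H$ converge uniformly to $\lambda\circ F$ on the circle, we obtain the required mean value inequality.

If $U'$ is a sufficiently small ball about $0$, then each $z\in\Omega\cap U'$ is joined by the segment $z+[0,\frac12]v\subset\Omega\cap U$ to a fixed ball about $v/2$ in $\Omega\cap U$. So $\Omega\cap U'$ lies in a single component $D$ of $\Omega\cap U$. Since $\delta_D=\min\{\delta,R-|z|\}$, the function $u=\max\{-\lambda,|z|-R\}$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Cover $b\Omega$ by finitely many of the balls $U'$ from Lemma \ref{lem:barrier}. Since $B_\Omega$ dominates a multiple of the Euclidean metric, there are $\delta_0,c'>0$ with the following property: any curve of Bergman length less than $c'$ which starts at a point $p$ with $\delta(p)\leq\delta_0$ remains in one of these balls.

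Let $q$ be the other endpoint of such a curve, and let $D$ be the corresponding component. Let $N$ be an exponent for which Theorem \ref{thm:Blocki}(2) holds on each of the finitely many components, and suppose that $\delta(q)\leq\delta(p)^{2N^2}$. If $\delta_0$ is small enough, then $\delta_D=\delta$ at $p$ and $q$, and Theorem \ref{thm:Blocki}(2) gives $E_p\cap E_q=\emptyset$. By Theorems \ref{thm:Blocki}(1) and \ref{thm:localization}, the length of the curve in $\Omega$ is bounded below by a positive constant. We conclude that there is $c''>0$ such that
\[
 d_\Omega(p,q)\geq c''\qquad\text{whenever }\delta(p)\leq\delta_0\text{ and }\delta(q)\leq\delta(p)^{2N^2}.
\]
We may assume that $\delta_0<\min\{\delta(p_0),\frac12\}$. Set $\delta_{k+1}=\delta_k^{2N^2}$. If $\delta_{k+1}<\delta(p)\leq\delta_k$, then every curve from $p_0$ to $p$ meets the level sets $\{\delta=\delta_0\},\dots,\{\delta=\delta_k\}$ in this order, so its length is at least $c''k$. Since
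\[
 \log\log(1/\delta(p))\leq(k+1)\log(2N^2)+\log\log(1/\delta_0),
\]
the estimate \eqref{eq:DO} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
The curve in Theorem \ref{thm:main} meets $\{\delta=\epsilon\}$ for every small $\epsilon>0$, so the first statement follows from Theorems \ref{thm:main} and \ref{thm:lower}. For the second, take the neighborhood $D\cup U'$, in the notation of Lemma \ref{lem:barrier}. Its intersection with $\Omega$ is $D$, which has positive hyperconvexity index by that lemma. Hence \eqref{eq:Blocki} holds on $D$ by \cite[Corollary 1.8]{Che17}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AbHa19} M. Abdulsahib and P. S. Harrington, \emph{Hartogs domains and the Diederich-Forn{\ae}ss index}, Illinois J. Math. \textbf{63} (2019), 485--511.

\bibitem{Blo05} Z. B{\l}ocki, \emph{The Bergman metric and the pluricomplex Green function}, Trans. Amer. Math. Soc. \textbf{357} (2005), 2613--2625.

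\bibitem{BlPf98} Z. B{\l}ocki and P. Pflug, \emph{Hyperconvexity and Bergman completeness}, Nagoya Math. J. \textbf{151} (1998), 221--225.

\bibitem{BlZw15} Z. B{\l}ocki and W. Zwonek, \emph{Estimates for the Bergman kernel and the multidimensional Suita conjecture}, New York J. Math. \textbf{21} (2015), 151--161.

\bibitem{Che17} B.-Y. Chen, \emph{Bergman kernel and hyperconvexity index}, Anal. PDE \textbf{10} (2017), 1429--1454.

\bibitem{Che21} B.-Y. Chen, \emph{Every bounded pseudoconvex domain with H\"older boundary is hyperconvex}, Bull. Lond. Math. Soc. \textbf{53} (2021), 1009--1015.

\bibitem{ChXi26} B.-Y. Chen and Y. Xiong, \emph{Quantitative hyperconvexity and the Bergman distance}, arXiv:2610.34339.

\bibitem{ChZh22} B.-Y. Chen and Z. Zheng, \emph{Log-hyperconvexity index and Bergman kernel}, arXiv:2206.10133.

\bibitem{DiFo77} K. Diederich and J. E. Forn{\ae}ss, \emph{Pseudoconvex domains: an example with nontrivial Nebenh\"ulle}, Math. Ann. \textbf{225} (1977), 275--292.

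\bibitem{DFH84} K. Diederich, J. E. Forn{\ae}ss, and G. Herbort, \emph{Boundary behavior of the Bergman metric}, Proc. Sympos. Pure Math., vol. 41, Amer. Math. Soc., 1984, 59--67.

\bibitem{DiOh95} K. Diederich and T. Ohsawa, \emph{An estimate for the Bergman distance on pseudoconvex domains}, Ann. of Math. (2) \textbf{141} (1995), 181--190.

\bibitem{Har08} P. S. Harrington, \emph{The order of plurisubharmonicity on pseudoconvex domains with Lipschitz boundaries}, Math. Res. Lett. \textbf{15} (2008), 485--490.

\bibitem{Harz26} T. Harz, \emph{An answer to ``Hyperconvexity of pseudoconvex domains with continuous boundaries'' by X. Wang and C. Yang}, arXiv:2611.33755.

\bibitem{Her99} G. Herbort, \emph{The Bergman metric on hyperconvex domains}, Math. Z. \textbf{232} (1999), 183--196.

\bibitem{OhTa87} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

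\bibitem{WaYa26} X. Wang and C. Yang, \emph{Hyperconvexity of pseudoconvex domains with continuous boundaries}, arXiv:2611.30768.

\bibitem{Yu24} T. Yu, \emph{On the log-hyperconvexity index of pseudoconvex H\"older domains in $\C^n$}, arXiv:2402.05047.

\bibitem{Oka26} \emph{A generalized Oka lemma and hyperconvexity of subgraphs}, arXiv:2612.21245.

\end{thebibliography}
\end{document}
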